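\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\newcommand{\calF}{\mathcal F}
\newcommand{\calP}{\mathcal P}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calR}{\mathcal R}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title{Mackey functors, Schur algebras and rotation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider cohomological Mackey functors defined on a collection of subgroups closed under conjugation and intersection. When the collection contains a Sylow $p$-subgroup $S$, we show that these functors are Auslander--Gorenstein in characteristic $p$ if and only if $S$ has a faithful real representation whose isotropy groups lie in the collection and in which all members of the collection inside $S$ are generated by rotations. This analogue of the Chevalley--Shephard--Todd theorem explains the cyclic and dihedral groups found by Bouc, Stancu and Webb. We also show that the Schur algebra of every finite complex reflection group or rotation group is Auslander--Gorenstein, and we determine its Serre functor and self-injective dimension. For symmetric groups this gives Totaro's formula. Finally we prove that the $q$-Schur algebras of all finite Coxeter groups are Auslander--Gorenstein, and find their self-injective dimensions.
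\end{abstract}

\maketitle

\section{Introduction}

Bouc, Stancu and Webb \cite{BSW} discovered that the cohomological Mackey functors of a finite group, over a field of characteristic $p$, are Gorenstein exactly when the Sylow $p$-subgroups are cyclic or dihedral. Their proof constructs resolutions for these groups and excludes the minimal remaining groups one at a time. We show here that their list belongs to a general theorem of Chevalley--Shephard--Todd type, and that the same mechanism governs Schur algebras.

We call a set $\calF$ of subgroups of a finite group $G$ a \textit{closed collection} if it contains $1$ and $G$ and is closed under conjugation and intersection. For a field $k$ we put
$$
\mu_k(G,\calF)=\End_{kG}\Bigl(\bigoplus_{H\in\calF}k[G/H]\Bigr).
$$
Its modules are the cohomological Mackey functors defined on $\calF$. The collection of all subgroups gives the algebra studied in \cite{BSW}. The Young subgroups of the symmetric group $\Sigma_r$ give, up to Morita equivalence, the Schur algebras $S(n,r)$ with $n\ge r$.

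A finite dimensional algebra is \textit{Gorenstein} if its regular module has finite injective dimension on both sides. This number is the \textit{self-injective dimension}. The algebra is \textit{Auslander--Gorenstein} if, in addition, the $i$th term of the minimal injective resolution of the regular module has projective dimension at most $i$, for all $i\ge0$ (see \cite{AR}).

A \textit{rotation} is an orthogonal transformation whose fixed space has codimension $2$. By a \textit{rotation representation} of $(G,\calF)$ we mean a faithful real orthogonal representation $V$ of $G$ such that the stabilizer of every vector lies in $\calF$ and every member of $\calF$ is generated by rotations.

\begin{theorem}
\label{main}
Let $k$ be a field of characteristic $p$ and let $\calF$ be a closed collection in $G$ containing a Sylow $p$-subgroup $S$. Put $\calF_S=\{H\in\calF\mid H\le S\}$. The following are equivalent:
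\begin{enumerate}
\item $\mu_k(G,\calF)$ is Auslander--Gorenstein.
\item $(S,\calF_S)$ has a rotation representation $V$.
\end{enumerate}
In this case the self-injective dimension is $\codim V^S$.
\end{theorem}

No representation is given in condition (1), so the proof has to produce one from the algebra. For odd primes the theorem yields an explicit list, and for the collection of all subgroups it gives a stronger form of the theorem of \cite{BSW}.

\begin{corollary}
\label{lists}
Keep the hypotheses of Theorem~\ref{main}.
\begin{enumerate}
\item Let $p$ be odd. Then $\mu_k(G,\calF)$ is Auslander--Gorenstein if and only if $S$ is a direct product of cyclic groups $S_1,\dots,S_m$ in such a way that every product of some of the $S_i$ lies in $\calF$, and every member of $\calF_S$ is a product of subgroups of the $S_i$.
\item Let $\calF$ consist of all subgroups. Then $\mu_k(G,\calF)$ is Gorenstein if and only if it is Auslander--Gorenstein, if and only if $S$ is cyclic or dihedral.
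\end{enumerate}
\end{corollary}

The cyclic and dihedral groups occur because they lie in $SO(2)$ and $SO(3)$, where every non-identity element is a rotation.

The construction of resolutions needs no hypothesis on Sylow subgroups. Let $\calP$ be the category of summands of finite direct sums of the modules $k[G/H]$, $H\in\calF$. The projective and injective functors are the fixed point functors $FP_Y$ and the fixed quotient functors $FQ_Y$ with $Y\in\calP$, so perfect complexes may be identified with bounded complexes in $\calP$. For a real representation $V$, write $C[V]$ for the reduced cellular cochain complex of the sphere $S^V=V\cup\{\infty\}$, with the cochains of degree $\dim V-i$ placed in homological degree $i$.

\begin{theorem}
\label{rotation}
Let $k$ be a field of characteristic $p$ and suppose that $(G,\calF)$ has a rotation representation $V$. Then $\mu_k(G,\calF)$ is Auslander--Gorenstein, and $C[V]\otimes-$ is the Serre functor on perfect complexes. If $Y\in\calP$ is indecomposable with vertex $P$ then
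$$
\pd FQ_Y=\codim V^P.
$$
\end{theorem}

For a finite linear group we call the stabilizers of vectors its \textit{parabolic subgroups}. They form a closed collection, and we call the corresponding algebra the \textit{Schur algebra} of the group.

\begin{corollary}
\label{schur}
Let $G\le GL(V)$ be a finite complex reflection group, or a finite real group generated by rotations. Over a field of characteristic $p$ its Schur algebra is Auslander--Gorenstein. The self-injective dimension is the real codimension of $V^S$, where $S$ is a Sylow $p$-subgroup.
\end{corollary}

For $\Sigma_r$ acting on $\CC^r$, the number of orbits of $S$ on the coordinates is the sum $\alpha_p(r)$ of the $p$-adic digits of $r$. Since $S(n,r)$ has finite global dimension, we obtain Totaro's formula $2(r-\alpha_p(r))$ for that dimension when $n\ge r$ \cite{Tot}. Thus Totaro's formula and the lengths $2$ and $3$ of the resolutions in \cite{BSW} are instances of one statement.

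For Coxeter groups the result survives deformation. Let $(W,I)$ be a finite Coxeter system and $\calH$ its Iwahori--Hecke algebra over any field, with non-zero parameters $q_s$. For $J\subseteq I$ let $M_J$ be the module induced from the index representation of the parabolic subalgebra $\calH_J$. The algebra $\End_{\calH}(\bigoplus_J M_J)$ is the $q$-Schur algebra of type $W$ (compare \cite{DPS,LW}). For $J\subseteq K$ put $[K:J]_q=\sum_d q_d$, summed over the shortest representatives of the cosets $dW_J$ in $W_K$. We say that $K$ is \textit{essential} if $[K:J]_q=0$ for every proper subset $J$ of $K$.

\begin{theorem}
\label{q-schur}
The $q$-Schur algebra of any finite Coxeter group, with any non-zero parameters, is Auslander--Gorenstein. Its self-injective dimension is $2\max\{|K|\mid K\subseteq I\text{ is essential}\}$.
\end{theorem}

In type $A$ these algebras have finite global dimension, and this was computed by Donkin \cite{Don}.

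Theorems~\ref{main} and \ref{rotation} rest on the following criterion, valid for every closed collection. We write $C(P)$ for the Brauer quotient of a complex $C$ at a $p$-subgroup $P$.

\begin{theorem}
\label{criterion}
Let $k$ be a field of characteristic $p$ and $\calF$ a closed collection in $G$. The following are equivalent:
\begin{enumerate}
\item $\mu_k(G,\calF)$ is Gorenstein.
\item $FQ_k$ has finite projective dimension.
\item There is a bounded complex $C$ in $\calP$ such that
\begin{enumerate}
\item the homology of $C$ is the trivial module $k$, in degree $h(1)=0$;
\item for each $p$-subgroup $P\ne1$ the homology of $C(P)$ is one dimensional, and lies in a degree $h(P)\ge2$;
\item for each $H\in\calF$ the complex $C^H$ has homology only in degree $0$.
\end{enumerate}
\end{enumerate}
When these hold, $C$ is unique up to homotopy equivalence, $C\otimes C^*\simeq k$, and $C\otimes-$ is the Serre functor on perfect complexes. The algebra is Auslander--Gorenstein if and only if $h(Q)\le h(P)$ whenever $Q\le P$. In that case $\pd FQ_Y=h(P)$ for every indecomposable $Y\in\calP$ with vertex $P$.
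\end{theorem}

Neither hypothesis of Theorem~\ref{main} can simply be removed. For odd $p$ the Schur algebra of $\Sigma_{p^2}$ is Auslander--Gorenstein although the Sylow $p$-subgroups are not abelian. Also, Example~\ref{virtual} gives a collection in a $p$-group whose algebra is Gorenstein but not Auslander--Gorenstein. In these situations Theorem~\ref{criterion} applies, but we do not have a purely group-theoretic classification.

Several of the ideas have precedents. Topologists have used representation spheres of dimension $2$ and $3$ to pass between the constant Mackey functor and its dual, for cyclic groups in \cite{Zen} and for the four-group in \cite{GY}. Hogle, May and Zou \cite{HMZ} prove a self-injectivity theorem for the Bredon cohomology of finite subgroups of $SO(3)$. The Serre functor for classical Schur algebras is described in \cite{Kra}. The complexes in our proof of Theorem~\ref{q-schur} are relatives of the $q$-Coxeter complex of Mathas \cite{Mat}. Our proofs use three substantial outside results, each stated where it is needed: the theorem of Mikha\^ilova and Lange on quotients by rotation groups, Miller's theorem on invertible complexes, and the realization theorem of Dotzel and Hamrick.

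Section~\ref{reductions} contains preliminaries, and Theorem~\ref{criterion} is proved in Section~\ref{criterion-section}. The two halves of Theorem~\ref{main} occupy Sections~\ref{part1} and \ref{part2}, the first of which also proves Theorem~\ref{rotation} and its corollary. Section~\ref{lists-section} treats Corollary~\ref{lists} and the example, and Section~\ref{hecke-section} treats Hecke algebras.

\section{Some reductions}
\label{reductions}

Until Section~\ref{hecke-section} the field $k$ has characteristic $p$. Modules are finite dimensional, complexes are graded homologically, and $\simeq$ denotes homotopy equivalence.

Because $\calF$ is a closed collection, $\calP$ contains $k$ and $kG$ and is closed under tensor products and duals. We regard modules for $\mu_k(G,\calF)$ as contravariant linear functors on $\calP$. For a $kG$-module $U$ put
$$
FP_U(X)=\Hom_{kG}(X,U),\qquad FQ_U(X)=\Hom_{kG}(U,X)^*=(X^*\otimes U)_G.
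$$
Their values at $k[G/H]$ are $U^H$ and $U_H$. The functors $Y\mapsto FP_Y$ and $Y\mapsto FQ_Y$ are equivalences from $\calP$ to the projective and to the injective modules. We say that a complex $C$ in $\calP$ \textit{resolves} $M$ if $FP_C$ is a projective resolution of $M$.

The duality which sends $M$ to $X\mapsto M(X^*)^*$ interchanges $FP_Y$ and $FQ_{Y^*}$. So the algebra is Gorenstein if and only if all $FQ_Y$ with $Y\in\calP$ have finite projective dimension. It is Auslander--Gorenstein if and only if, in addition, the following holds:
\begin{itemize}
\item[(A)] whenever an indecomposable $FP_Z$ is a summand of the $i$th term of the minimal projective resolution of an injective module, $\pd FQ_{Z^*}\le i$.
\end{itemize}

The first lemma is part of \cite[Prop.~5.2]{BSW}.

\begin{lemma}
\label{start}
If $U_1\to U_0\to k\to0$ is a projective presentation of $kG$-modules, then $FP_{U_1}\to FP_{U_0}\to FQ_k\to0$ is exact.
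\end{lemma}

\begin{proof}
The functor $U\mapsto FQ_U$ is right exact, and for projective $U$ the norm map is a natural isomorphism $FQ_U\cong FP_U$.
\end{proof}

For a $p$-permutation module $X$ and a $p$-subgroup $P$, the Brauer quotient $X(P)=X^P/\sum_{Q<P}\tr_Q^PX^Q$ is a module for $N_G(P)/P$. We use the following facts \cite{Bro}.
\begin{itemize}
\item[(B1)] For a $G$-set $\Omega$ we have $(k\Omega)(P)=k[\Omega^P]$. A map of permutation modules induces the map given by the submatrix on fixed points. Brauer quotients commute with tensor products and duals.
\item[(B2)] If $X$ is indecomposable then $X(P)\ne0$ if and only if $P$ is contained in a vertex of $X$.
\item[(B3)] If $Y$ is indecomposable with vertex $P$ then $Y(P)$ is indecomposable projective, and $Y$ is a summand of $X$ if and only if $Y(P)$ is a summand of $X(P)$.
\end{itemize}

A bounded complex is \textit{minimal} if it has no non-zero contractible summand. Every bounded complex is homotopy equivalent to a minimal summand of itself. In a minimal complex no component of a differential between indecomposable summands is an isomorphism. The next lemma is a variant of results of Bouc \cite[Sect.~6]{Bou}.

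\begin{lemma}
\label{extreme}
Let $D$ be a minimal bounded complex of $p$-permutation modules and $P$ a $p$-subgroup with $D(P)\ne0$. Let $i$ be the least, or the greatest, degree with $D_i(P)\ne0$. Then $H_i(D(Q))\ne0$ for some $p$-subgroup $Q\ge P$.
\end{lemma}

\begin{proof}
By duality we may take $i$ least. Choose $Q\ge P$ of maximal order with $D_i(Q)\ne0$, and an indecomposable summand $Y$ of $D_i$ with $Y(Q)\ne0$. By (B2), $Y$ has vertex $Q$ and $D_{i-1}(Q)=0$.

Suppose that $H_i(D(Q))=0$, and let $f$ be the composite $D_{i+1}\to D_i\to Y$. Then $f(Q)$ is surjective, and so it splits. As $Y(Q)$ has a local endomorphism ring, there is an indecomposable summand $X$ of $D_{i+1}$ for which $X(Q)\to Y(Q)$ is split surjective. By (B3), $X\cong Y$. Thus $f|_X$ may be viewed as an endomorphism of $Y$. It is not nilpotent, since it induces an automorphism of $Y(Q)$. Hence it is an isomorphism, contrary to minimality.
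\end{proof}

\section{Proof of Theorem~\ref{criterion}}
\label{criterion-section}

\begin{proof}
Clearly (1) implies (2). Assume (2), and let $C$ be the minimal complex resolving $FQ_k$. For $X,Y\in\calP$ the complex
$$
\Hom_{kG}(X,C\otimes Y)=\Hom_{kG}(X\otimes Y^*,C)
$$
is a resolution of $FQ_k(X\otimes Y^*)=\Hom_{kG}(Y,X)^*$, naturally in $X$ and $Y$. Therefore $C\otimes Y$ resolves $FQ_Y$, which proves (1). Taking total complexes gives natural isomorphisms
$$
\Hom_K(A,C\otimes B)\cong\Hom_K(B,A)^*
$$
in the homotopy category $K$ of bounded complexes in $\calP$. So $C\otimes-$ is a Serre functor.

Next consider the coevaluation $k\to C^*\otimes C$. For $X\in\calP$ it induces maps
$$
\Hom_K(X,k[i])\to\Hom_K(C\otimes X,C[i])=\Ext^i(FQ_X,FQ_k).
$$
For $i\ne0$ both sides vanish, because $FQ_k$ is injective. For $i=0$ this is the bijection $f\mapsto FQ_f$. The cone of the coevaluation is thus a bounded complex in $\calP$ giving an exact complex of projective functors, so it is contractible. Hence $C^*\otimes C\simeq k$, and by (B1) each $C(P)$ has one dimensional homology.

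Evaluating the resolution at $kG$ and at $k[G/H]$ gives (a) and (c). By Lemma~\ref{start} and minimality, $C_0$ and $C_1$ are projective $kG$-modules. Their Brauer quotients at $P\ne1$ vanish, so $h(P)\ge2$. This proves (3).

Now let $C$ be any complex as in (3), which we may take to be minimal. Lemma~\ref{extreme} with $P=1$ shows that $C_i=0$ for $i<0$. The same lemma with $P\ne1$ shows that $C_0(P)=C_1(P)=0$, so $C_0$ and $C_1$ are projective. By (a) and Lemma~\ref{start} we have $H_0(FP_C)=FQ_k$, and by (c) there is no other homology. So $C$ resolves $FQ_k$. This proves (2) and the uniqueness of $C$.

It remains to consider condition (A). Let $Y\in\calP$ be indecomposable with vertex $P$, and let $D$ be a minimal complex equivalent to $C\otimes Y$. It gives the minimal resolution of $FQ_Y$. The homology of $D(Q)$ has dimension $\dim Y(Q)$ and lies in degree $h(Q)$. From (B2) and Lemma~\ref{extreme}, applied to the greatest degree of $D$, we obtain
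\begin{equation}
\label{pd-formula}
\pd FQ_Y=\max\{h(Q)\mid Q\le P\}.
\end{equation}

Suppose that $h$ preserves order. Then $\pd FQ_Y=h(P)$. Let $Z$ be an indecomposable summand of $D_i$, with vertex $R$. The least degree in which $D(R)$ is non-zero is at most $i$, and by Lemma~\ref{extreme} it equals $h(Q)$ for some $Q\ge R$. Since $Z^*$ also has vertex $R$,
$$
\pd FQ_{Z^*}=h(R)\le h(Q)\le i.
$$
Thus (A) holds.

Conversely, suppose that (A) holds and let $Q\le P$ be $p$-subgroups. The complex $C(P)$ is non-zero in degree $h(P)$. So $C_{h(P)}$ has an indecomposable summand $Z$ with a vertex containing $P$. Then \eqref{pd-formula} and (A) give $h(Q)\le\pd FQ_{Z^*}\le h(P)$.
\end{proof}

\begin{corollary}
\label{sylow}
Suppose that $\calF$ contains a Sylow $p$-subgroup $S$. Then $\mu_k(G,\calF)$ is Gorenstein, or Auslander--Gorenstein, if and only if $\mu_k(S,\calF_S)$ is. The self-injective dimensions are equal.
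\end{corollary}

\begin{proof}
The Mackey formula shows that restriction and induction preserve the two categories $\calP$. If $C$ satisfies (3) for $G$ then its restriction satisfies (3) for $S$, with the same function $h$. If $C'$ resolves $FQ_k$ for $S$, then by Frobenius reciprocity $C'\uparrow_S^G$ resolves $FQ_{k[G/S]}$, which has $FQ_k$ as a summand. So the Gorenstein conditions are equivalent. The remaining statements follow from Theorem~\ref{criterion} and \eqref{pd-formula}, since $h$ is constant on conjugacy classes.
\end{proof}

\section{Proof of Theorem~\ref{main} part 1: resolutions from spheres}
\label{part1}

Let $V$ be a real orthogonal representation of $G$ of dimension $n$. Triangulate $S^V$ equivariantly, with $\infty$ as a vertex, so that an element which stabilizes a simplex fixes it pointwise. Orient the simplices equivariantly. Then $C[V]_i$ is the permutation module on the simplices of dimension $n-i$ other than $\infty$, and the stabilizers of these simplices are stabilizers of vectors in $V$. Up to homotopy equivalence $C[V]$ does not depend on the choices.

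Invariant cochains are cochains on the orbit space, and by (B1) Brauer quotients are cochains on fixed point sets. Thus
\begin{equation}
\label{sphere}
H_i(C[V]^H)=\widetilde H^{n-i}(S^V/H;k),\qquad
H_i(C[V](P))=\widetilde H^{n-i}(S^{V^P};k).
\end{equation}
In particular $C[V](P)$ has one dimensional homology, in degree $\codim V^P$.

We need the following theorem of Mikha\^ilova and Lange \cite{Mik,Lan,LM}: \textit{if a finite group $H\le O(n)$ is generated by rotations, then $\RR^n/H$ is homeomorphic to $\RR^n$, and the stabilizer in $H$ of any vector is again generated by rotations.} For complex reflection groups the two assertions are the theorems of Chevalley--Shephard--Todd and of Steinberg \cite{Ste}.

\begin{proof}[Proof of Theorem~\ref{rotation}]
The complex $C[V]$ lies in $\calP$, and we check condition (3) of Theorem~\ref{criterion}. As $G$ is generated by rotations it preserves orientation, which gives (a). A non-identity element of $SO(V)$ has fixed space of codimension at least $2$, so (b) holds with $h(P)=\codim V^P$. For $H\in\calF$ the space $S^V/H$ is the one-point compactification of $V/H\cong\RR^n$, so (c) follows from \eqref{sphere}. The function $h$ preserves order, and Theorem~\ref{criterion} gives all the assertions.
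\end{proof}

\begin{proof}[Proof of Corollary~\ref{schur}]
A complex reflection is a rotation of the underlying real space. By the theorem just quoted, $V$ is a rotation representation for the collection of parabolic subgroups. The largest value of $\pd FQ_Y$ is attained at $Y=k$, which has vertex $S$.
\end{proof}

Theorem~\ref{rotation} and Corollary~\ref{sylow} show that (2) implies (1) in Theorem~\ref{main}, and they give the self-injective dimension.

\section{Proof of Theorem~\ref{main} part 2: recovering the representation}
\label{part2}

Let $S$ be a $p$-group. An integer valued function $f$ on its subgroups, constant on conjugacy classes, is a \textit{Borel--Smith function} if it satisfies the following conditions for all $L\trianglelefteq K\le S$.
\begin{itemize}
\item If $K/L\cong C_p\times C_p$, with intermediate subgroups $K_0,\dots,K_p$, then $f(L)+pf(K)=\sum_if(K_i)$.
\item If $p$ is odd and $K/L$ has order $p$, then $f(L)-f(K)$ is even.
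\item If $K/L$ is $C_4$ or $Q_8$, and $K'/L$ is its subgroup of order $2$, then $f(L)-f(K')$ is divisible by $2$ or by $4$ respectively.
\end{itemize}
These functions form a group containing the constants. We use two results about them.
\begin{itemize}
\item[(M)] (Miller \cite{Mil}.) Let $C$ be a bounded complex of permutation $kS$-modules with $C\otimes C^*\simeq k$, and let $h(P)$ be the degree of the homology of $C(P)$. Then $h$ is a Borel--Smith function.
\item[(DH)] (Dotzel and Hamrick \cite{DH}; see \cite[III.5.13]{tD}.) Let $f$ be a Borel--Smith function with $f(Q)\ge f(P)\ge0$ whenever $Q\le P$. Then there is a real representation $V$ of $S$ with $f(P)=\dim V^P$ for all $P$.
\end{itemize}

By Corollary~\ref{sylow} we may assume that $G=S$. For the rest of this section we suppose that $\mu_k(S,\calF)$ is Auslander--Gorenstein, and we take $C$ and $h$ from Theorem~\ref{criterion}. The indecomposable objects of $\calP$ are now the modules $k[S/H]$ with $H\in\calF$.

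\begin{proposition}
\label{linear}
There is a real representation $V$ of $S$ with $C\simeq C[V]$. It satisfies $\codim V^P=h(P)$ for all $P\le S$.
\end{proposition}

\begin{proof}
Since $h$ preserves order, (M) and (DH) apply to $f(P)=h(S)-h(P)$. They give $V$ with $\codim V^P=h(P)$. Every Brauer quotient of $C[V]\otimes C^*$ then has one dimensional homology, in degree $0$. By Lemma~\ref{extreme} a minimal complex equivalent to $C[V]\otimes C^*$ is concentrated in degree $0$. It is therefore a one dimensional module, and this is trivial because $S$ is a $p$-group. Tensoring with $C$ gives the result.
\end{proof}

As $h(P)\ge2$ for $P\ne1$, the representation $V$ is faithful, and each non-identity element has fixed space of codimension at least $2$. The next two propositions show that $V$ is a rotation representation.

\begin{proposition}
The stabilizer of every vector in $V$ lies in $\calF$.
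\end{proposition}

\begin{proof}
For $P\le S$ let $\overline P$ be the smallest member of $\calF$ containing $P$. The terms of $C$ are permutation modules on sets $\Omega$ with stabilizers in $\calF$, and for such sets $\Omega^P=\Omega^{\overline P}$. By (B1), $C(P)$ and $C(\overline P)$ are the same complex of vector spaces. Hence $h(P)=h(\overline P)$, and so $V^P=V^{\overline P}$. If $P$ is the stabilizer of a vector, then $\overline P$ fixes that vector, so $P=\overline P$.
\end{proof}

\begin{proposition}
Every $H\in\calF$ is generated by rotations of $V$.
\end{proposition}

\begin{proof}
Put $D=C[V]$ and $n=\dim V$. The simplices of dimensions $n$ and $n-1$ are permuted freely. So we have an exact sequence
$$
0\to Z\to D_1\to D_0\to k\to0
$$
with $D_0$ and $D_1$ free. For $K\le H$ dimension shifting gives isomorphisms
$$
\widehat H^0(K,Z)\cong\widehat H^{-2}(K,k)\cong k\otimes_{\mathbb Z} K/\Phi(K),
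$$
under which the relative trace $\tr_K^H$ corresponds to the map induced by the inclusion of $K$ in $H$.

Since $D\simeq C$, condition (c) gives $H_1(D^H)=0$. Thus $Z^H$ is the image of $D_2^H$. Now $D_2^H$ is spanned by the orbit sums $\tr_K^H(e)$, where $e$ is the basis element for a simplex of dimension $n-2$ and $K$ is its stabilizer in $H$. It follows that $Z^H=\sum_K\tr_K^H(Z^K)$, the sum being over these stabilizers. By the isomorphisms above they generate $H$ modulo its Frattini subgroup, and hence they generate $H$.

Each such $K$ fixes a subspace of dimension $n-2$. So its non-identity elements have fixed spaces of codimension exactly $2$, and they are rotations.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Proof of Corollary~\ref{lists}, and an example}
\label{lists-section}

\begin{proof}[Proof of Corollary~\ref{lists}]
(1) Given such a decomposition, discard the trivial factors and let each $S_i$ act faithfully on its own copy of $\CC$. The direct sum is a rotation representation of $(S,\calF_S)$.

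Conversely, let $V$ be a rotation representation. We may assume that $V^S=0$. As $|S|$ is odd, $V$ has an invariant unitary structure, and the rotations in $S$ are complex reflections. Suppose that two of them had root lines which were neither equal nor orthogonal. They would have no common eigenline in the plane spanned by these lines. So they would generate a group of odd order with an irreducible representation of degree $2$, which is impossible.

Therefore $V$ is the orthogonal sum of the root lines, and $S$ is the direct product of the cyclic groups $S_i$ of reflections along them. The stabilizers of vectors are the products of some of the $S_i$. The subgroups generated by rotations are the products of subgroups of the $S_i$.

(2) The standard representation of a cyclic group in $SO(2)$, or of a dihedral group in $SO(3)$, is a rotation representation for the collection of all subgroups. By Theorem~\ref{main} it remains only to show that $S$ is cyclic or dihedral when the algebra is Gorenstein. This is due to \cite{BSW}; here is a short proof from the present point of view.

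The restriction of $C$ to any subgroup satisfies condition (3) of Theorem~\ref{criterion} for that subgroup. By uniqueness, $h(L)=2$ for every cyclic $p$-subgroup $L\ne1$. By (M), $h$ is a Borel--Smith function on $S$. We apply this to subgroups $K\le S$.
\begin{itemize}
\item If $K\cong C_p\times C_p$ then $ph(K)=2(p+1)$. So $p=2$ and $h(K)=3$.
\item If $K\cong C_2\times C_2\times C_2$, taking $L$ of order $2$ gives $2+2h(K)=9$.
\item If $K\cong C_4\times C_2$, taking $L=\Phi(K)$ gives $2+2h(K)=7$.
\item If $K\cong Q_8$ then $4$ divides $h(Z(K))=2$.
\end{itemize}
The last three cases are impossible, and the first is impossible for odd $p$. A $p$-group with none of these subgroups is cyclic or dihedral \cite[Cor.~6.2]{BSW}.
\end{proof}

When $h$ does not preserve order, the part of $V$ is played by a virtual representation.

\begin{example}
\label{virtual}
Let $A$ and $B$ be the groups of order $p$ acting on the two coordinates of $V=\CC^2$, and put $M=A\times B$. Let $G$ be generated by $M$ and a scalar $\zeta$ of order $p^2$. Take $\calF=\{1,A,B,M,G\}$. Let $\chi$ be the character of $G/M$ with $\chi(\zeta)=\zeta^p$, and put
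$$
C=C[V]\otimes C[\chi]^*.
$$
Elements outside $M$ fix no non-zero vector of $V$, so $C$ lies in $\calP$. Conditions (a) and (b) hold, with $h(P)=\codim V^P\ge2$ for $1\ne P\le M$, and $h(P)=4-2=2$ for $P\not\le M$.

On restriction to $M$ we have $C\simeq C[V]$, so (c) holds for $1,A,B$ and $M$. The map $(x,y)\mapsto(x^p,y^p)$ identifies the $G/M$-space $V/M$ with $\chi\oplus\chi$. Hence, as complexes of $k[G/M]$-modules,
$$
C^M=C[V]^M\otimes C[\chi]^*\simeq C[\chi\oplus\chi]\otimes C[\chi]^*\simeq C[\chi].
$$
So (c) also holds for $G$, and $\mu_k(G,\calF)$ is Gorenstein. It is not Auslander--Gorenstein, because $h(M)=4$ and $h(G)=2$.
\end{example}

\section{Hecke algebras: the proof of Theorem~\ref{q-schur}}
\label{hecke-section}

Now $k$ is any field. The algebra $\calH$ has basis $T_w$, $w\in W$, with $(T_s-q_s)(T_s+1)=0$, and $q_w$ is the product of the parameters along a reduced word for $w$. Put
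$$
x_J=\sum_{w\in W_J}T_w,\qquad y_J=\sum_{w\in W_J}(-1)^{\ell(w)}q_w^{-1}T_w,\qquad M_J=\calH x_J.
$$
For $J'\subseteq J$ the element $x_J$ is both a left and a right multiple of $x_{J'}$, and the same holds for $y_J$ and $y_{J'}$. Also $x_sy_s=0$.

As before, modules for the $q$-Schur algebra are contravariant functors on the category of summands of sums of the $M_J$. The projectives are built from the functors $P_J=\Hom_\calH(-,M_J)$, and the injectives from $N_J=\Hom_\calH(M_J,-)^*$. Each $M_J$ is self-dual with respect to the anti-automorphism $T_w\mapsto T_{w^{-1}}$, so there is a duality interchanging $P_J$ and $N_J$.

Write $\calL(u)$ and $\calR(u)$ for the left and right descent sets of $u\in W$. We recall some facts about a double coset $W_KwW_J$ from \cite[Sect.~2.1]{GP}. It has a unique shortest element $d$, and each of its elements is $adb$ with $a\in W_K$, $b\in W_J$ and lengths adding. Its unique longest element $u$ is characterized by $K\subseteq\calL(u)$ and $J\subseteq\calR(u)$. Kilmoyer's theorem says that $d^{-1}W_Kd\cap W_J$ is generated by $d^{-1}Kd\cap J$. Multiplying by the longest element of $W$ shows that the same is true with $u$ in place of $d$.

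Fix a total order on $W$ refining length. The \textit{leading index} of a non-zero element of $\calH$ is the largest $u$ for which $T_u$ occurs in it.

\begin{lemma}
\label{simplex}
Let $L$ be a finite set, and for $J\subseteq L$ let $A_J$ be a subspace of $\calH$, with $A_J\subseteq A_{J'}$ when $J'\subseteq J$. Suppose there are a set $U\subseteq W$ and subsets $L_u\subseteq L$, $u\in U$, such that the leading indices occurring in $A_J$ are exactly the $u\in U$ with $J\subseteq L_u$. Then the complex
$$
\cdots\to\bigoplus_{|J|=2}A_J\to\bigoplus_{|J|=1}A_J\to A_\emptyset,
$$
whose maps are alternating sums of inclusions, is exact in positive degrees. Each non-zero class in its homology of degree $0$ has a representative whose leading index $u$ satisfies $L_u=\emptyset$.
\end{lemma}

\begin{proof}
Filter by leading index. The factor belonging to $u$ is the augmented chain complex of the simplex with vertex set $L_u$. This is exact unless $L_u$ is empty, in which case it is $k$ in degree $0$. For the last statement choose a representative with smallest leading index.
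\end{proof}

Let $E=P_\emptyset=\Hom_\calH(-,\calH)$, so that $E(M_K)=x_K\calH$. It contains each $P_J$ as a subfunctor. Let $E_J\subseteq E$ be the image of right multiplication by $y_J$, so that $E_J(M_K)=x_K\calH y_J$. In both propositions below we take $U=\{u\mid K\subseteq\calL(u)\}$.

\begin{proposition}
\label{first-complex}
The functor $E_J$ has a projective resolution whose term of degree $i$ is the sum of the $P_{J'}$ with $J'\subseteq J$ and $|J'|=i$. The differentials are alternating sums of inclusions.
\end{proposition}

\begin{proof}
Evaluate at $M_K$. The space $P_{J'}(M_K)=x_K\calH\cap\calH x_{J'}$ has as a basis the sums of the $T_w$ over the double cosets $W_KwW_{J'}$. Its leading indices are the $u\in U$ with $J'\subseteq\calR(u)$. So Lemma~\ref{simplex} applies, with $L=J$ and $L_u=\calR(u)\cap J$.

Right multiplication by $y_J$ kills $\calH x_s$ for $s\in J$. It therefore induces a surjection from the homology of degree $0$ onto $x_K\calH y_J$. A non-zero class has a representative $a$ whose leading index $u$ is shortest in $uW_J$. No other element of that coset occurs in $a$. Now $\calH y_J$ has the basis $T_dy_J$, with $d$ running over the shortest coset representatives, and the coefficient of $T_uy_J$ in $ay_J$ is the leading coefficient of $a$. So $ay_J\ne0$, and the surjection is an isomorphism.
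\end{proof}

\begin{proposition}
\label{second-complex}
For each $L\subseteq I$ there is an exact sequence
$$
0\to E_L\to\cdots\to\bigoplus_{J\subseteq L,\ |J|=j}E_J\to\cdots\to E\to N_L\to0.
$$
\end{proposition}

\begin{proof}
The space $x_K\calH y_J$ is spanned by the elements $x_KT_dy_J$ with $d$ shortest in its double coset. If $d^{-1}W_Kd\cap W_J\ne1$, then $td=ds$ for some $t\in K$ and $s\in J$. In this case $x_tT_d=T_dx_s$, and so $x_KT_dy_J=0$. If the intersection is trivial, then $x_KT_dy_J$ involves exactly the $T_w$ with $w$ in the double coset.

Hence the leading indices in $x_K\calH y_J$ are the longest elements of the double cosets with trivial intersection. These are the $u\in U$ with $J\subseteq\calR(u)\setminus u^{-1}Ku$. Lemma~\ref{simplex} gives exactness in positive degrees.

Since $\calH$ is a symmetric algebra, $E(X)\cong X^*$ as right $\calH$-modules, naturally in $X$. The homology of degree $0$, evaluated at $X$, is therefore
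$$
X^*\Big/\sum_{s\in L}X^*y_s\cong\{m\in X\mid T_sm=q_sm\text{ for all }s\in L\}^*=N_L(X).
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{q-schur}]
In Proposition~\ref{second-complex} replace each $E_J$ by its resolution from Proposition~\ref{first-complex}, and take iterated mapping cones. This gives a projective resolution of $N_L$ whose term of degree $i$ is
$$
\bigoplus_{\substack{J'\subseteq J\subseteq L\\ |J|+|J'|=i}}P_{J'}.
$$
Thus $\pd N_L\le2|L|$, and $P_{J'}$ occurs only in degrees $i\ge2|J'|$. By duality $P_L$ has a finite injective resolution whose $i$th term is a sum of functors $N_{J'}$ with $\pd N_{J'}\le2|J'|\le i$. The minimal injective resolution is a summand of this one. So the algebra is Auslander--Gorenstein.

For $J\subseteq K$ we have $x_K=\sum_dT_dx_J$, summed over the shortest representatives of $W_K/W_J$. Hence the map $M_J\to M_K$ with $x_J\mapsto x_K$ restricts to multiplication by $[K:J]_q$ on the submodule $M_K$. If this scalar is non-zero then $M_K$ is a summand of $M_J$. By induction every $N_L$ is a summand of some $N_K$ with $K$ essential. It remains to show that $\pd N_K=2|K|$ when $K$ is essential and non-empty.

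The last map in our resolution of $N_K$ is induced by the inclusion, with signs,
$$
M_K\to\bigoplus_{s\in K}M_{K\setminus\{s\}}.
$$
If $\pd N_K<2|K|$ this map splits, so $x_K=\sum_sf_s(x_K)$ for some homomorphisms $f_s:M_{K\setminus\{s\}}\to M_K$. Let $\pi:\calH\to\calH_K$ be the projection which kills the $T_w$ with $w\notin W_K$. It is a map of $\calH_K$-bimodules, and $\pi(M_K)=kx_K$. Writing $J=K\setminus\{s\}$, we obtain
$$
\pi f_s(x_K)=\sum_dT_d\,\pi f_s(x_J)\in[K:J]_q\,kx_K=0.
$$
Then $x_K=\pi(x_K)=0$, which is a contradiction.
\end{proof}

\end{document}
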